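\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

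\begin{document}

\title{The Picard problem for quasiregular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which values an entire quasiregular curve can omit. For $n\geq 3$, we construct a quasiregular curve $\R^n\to\bs^n\times\bs^n$ both of whose coordinates omit a Cantor set of Hausdorff dimension $n-1$, and we prove that this dimension is the largest possible. We also show that every simple normal crossing divisor in $\CP^m$, $m\geq 2$, is omitted by an entire quasiregular curve, and that infinitely many hyperplanes in general position can be omitted with distortion arbitrarily close to one. In the positive direction, we prove a defect relation for curves whose normal components along the given divisors have bounded distortion. It applies to holomorphic curves and contains Rickman's defect relation for quasiregular mappings, for which it gives a short proof.
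\end{abstract}

\maketitle

\section{Introduction}

Picard's theorem has two classical extensions to higher dimensions. The first is due to Rickman: \emph{a nonconstant $K$-quasiregular mapping $\R^n\to\bs^n$ omits at most $q(n,K)$ points, and the sum of its defects is at most $C(n,K)$}; see \cite[Chapters IV and V]{RI}. For $n\geq 3$, the dependence on $K$ is necessary \cite{RI85,DP}. The second concerns holomorphic curves: \emph{a nonconstant holomorphic curve $\C\to\CP^m$ omits at most $2m$ hyperplanes in general position}; see Green \cite{GR}. Eremenko and Sodin \cite{ES} proved the corresponding defect relation for hypersurfaces.

Quasiregular curves, introduced by Pankka \cite{PA}, include both classes. Throughout, $N$ is a closed, connected, and oriented Riemannian manifold, $n\geq 2$, and $\omega\in\Omega^n(N)$ is an \emph{$n$-volume form}, that is, a closed form without zeros. A continuous map $f\in W^{1,n}_{\loc}(\R^n,N)$ is an entire \emph{$K$-quasiregular $\omega$-curve} if
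\[
(\norm{\omega}\circ f)\norm{Df}^n\leq K(\star f^\ast\omega)
\]
almost everywhere, where $\norm{\omega}$ is the comass. We write $A(r)=\int_{B^n(r)}f^\ast\omega$.

Heikkil\"a \cite{HE} began the value distribution theory of these curves. She proved that $A(r)$ grows at least like a power of $r$ for the subclass of signed curves. She also proved that, if $A$ is unbounded, then $\int_{B^n(r)}f^\ast\omega'$ is asymptotic to $A(r)$, outside a set of radii of finite logarithmic measure, for each smooth form $\omega'$ cohomologous to $\omega$. As she points out in \cite[Remark 5.2]{HE}, this is a result on cohomology classes and not on measures. It leaves open which individual values are taken. Later work has addressed cohomological obstructions \cite{HE2}, removable singularities \cite{IK}, and normal families \cite{IP}.

In this paper, we ask whether the two Picard theorems extend to quasiregular curves. Both fail. We find the sharp replacement, and a condition under which a full defect relation holds.

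Our first result concerns the simplest target of positive codimension built from spheres. Let $\vol^\times=\pi_1^\ast\vol_{\bs^n}+\pi_2^\ast\vol_{\bs^n}\in\Omega^n(\bs^n\times\bs^n)$.

\begin{thm}\label{thm:cantor}
Let $n\geq 3$.
\begin{enumerate}
\item If both coordinates of a nonconstant quasiregular $\vol^\times$-curve $\R^n\to\bs^n\times\bs^n$ omit a set $E\subset\bs^n$, then $\cH^{n-1}(E)=0$.
\item There exist a Cantor set $E\subset\bs^n$ of Hausdorff dimension $n-1$ and a Lipschitz quasiregular $\vol^\times$-curve $(f_1,f_2)\colon\R^n\to\bs^n\times\bs^n$ with
\[
f_1(\R^n)=f_2(\R^n)=\bs^n\setminus E
\]
and $J_{f_1},J_{f_2}\geq 0$ almost everywhere.
\end{enumerate}
\end{thm}

The distortion in (2) cannot be close to one, since curves of small distortion in products are carried by a quasiregular coordinate map \cite{HPP}. For $n\geq 4$, the construction also gives examples which are signed in the sense of \cite{HE}; see Remark \ref{rem:signed}.

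Part (1) is a case of a theorem valid for all curves. Let $I$ and $P$ be closed oriented manifolds, where $P$ is connected, Riemannian, and of dimension $p\geq n$. Let $a\colon I\to N$ be a submersion with fibers of dimension $p-n$, and let $b\colon I\to P$ be smooth. We say that the sets $Z_y=a(b^{-1}(y))$, $y\in P$, form a \emph{family dual to $\omega$} if the fiber integral $a_\ast b^\ast\vol_P$ is cohomologous to a nonzero multiple of $\omega$. For example, the hyperplanes in $\CP^m$ are dual to the Fubini--Study form $\omega_{\FS}$.

\begin{thm}\label{thm:size}
Let $f\colon\R^n\to N$ be a nonconstant quasiregular $\omega$-curve and let $(Z_y)_{y\in P}$ be a family dual to $\omega$. Then $f(\R^n)$ meets $Z_y$ for $\cH^{p-1}$-almost every $y\in P$.
\end{thm}

In projective space, the Picard theorem fails for every normal crossing configuration. It also fails arbitrarily close to the holomorphic case.

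\begin{thm}\label{thm:proj}
Let $m\geq 2$.
\begin{enumerate}
\item For every $K>1$, there is a nonconstant smooth $K$-quasiregular $\omega_{\FS}$-curve $\C\to\CP^m$ which omits infinitely many hyperplanes in general position.
\item Every simple normal crossing divisor in $\CP^m$ is omitted by a nonconstant smooth quasiregular $\omega_{\FS}$-curve $\C\to\CP^m$.
\end{enumerate}
\end{thm}

These examples exploit the fact that, near an omitted submanifold, the tangential part of a curve can satisfy the distortion inequality on its own. The normal part is then unconstrained. Our last result shows that controlling the normal part restores the theory.

A \emph{divisor of codimension $n$} in $N$ is given by an open set $U\subset N$, an oriented Euclidean vector bundle $V\to U$ of rank $n$ with a metric connection $\nabla$, and a smooth section $s$ for which $\{\abs{s}\leq 1\}$ is compact. We denote both the divisor and the set $\{s=0\}$ by $Z$. The pull-back by $s$ of the Thom class is denoted $[Z]\in H^n(N;\R)$. Cooriented closed submanifolds of codimension $n$ are examples, and so are arbitrary complex hypersurfaces when $n=2$.

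\begin{definition*}
A quasiregular curve $f\colon\R^n\to N$ is \emph{transversally $L$-quasiregular along $Z$} if $f(\R^n)\not\subset Z$ and, for some constant $C$, the section $h=s\circ f$ satisfies
\begin{equation}\label{eq:trans}
\norm{\nabla h}^n\leq L\det\nabla h+C\abs{h}^n\norm{Df}^n
\end{equation}
almost everywhere in $\{\abs{h}<1\}$.
\end{definition*}

A nonconstant $K$-quasiregular mapping into $\bs^n$ satisfies this condition along each point with $L=K$. A holomorphic curve satisfies it with $L=1$ along each hypersurface not containing it. By Lemma \ref{lem:system} below, $f^{-1}(Z)$ is discrete and the zeros of $h$ have positive indices. Let $\mathbf{n}(r,Z)$ be the sum of these indices over $B^n(r)$.

\begin{thm}\label{thm:defect}
Let $f\colon\R^n\to N$ be a quasiregular $\omega$-curve for which $A$ is unbounded. Then there is a set $\cE\subset[1,\infty)$ of finite logarithmic measure with the following property. Let $Z_1,\ldots,Z_q$ be divisors of codimension $n$ with $[Z_j]=a_j[\omega]$ and $a_j>0$, and suppose that no point lies in more than $\ell$ of them. If $f$ is transversally $L$-quasiregular along each $Z_j$, then
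\[
\limsup_{\substack{r\to\infty\\ r\notin\cE}}\sum_{j=1}^q\left(1-\frac{\mathbf{n}(r,Z_j)}{a_jA(r)}\right)_+\leq C(n,L)\,\ell.
\]
\end{thm}

The bound does not depend on $N$, on the divisors, on the distortion of $f$, or on the constant $C$ in \eqref{eq:trans}. For $N=\bs^n$, Theorem \ref{thm:defect} is Rickman's defect relation. For holomorphic curves it is an unintegrated counterpart of the theorem of Eremenko and Sodin, although we do not recover their sharp constant $2\ell$.

\begin{cor}\label{cor:picard}
Let $Z_1,\ldots,Z_q$ be as in Theorem \ref{thm:defect}. If a nonconstant entire quasiregular $\omega$-curve omits each $Z_j$ and is transversally $L$-quasiregular along each $Z_j$, then $q\leq C(n,L)\,\ell$.
\end{cor}

By Theorem \ref{thm:proj}, condition \eqref{eq:trans} cannot be dropped. It holds automatically, however, when $Z$ is tangent to the kernel of $\omega$.

\begin{cor}\label{cor:kernel}
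Let $Z_1,\ldots,Z_q\subset N$ be disjoint closed submanifolds of codimension $n$ with $\iota_v\omega=0$ for all $v\in TZ_j$. Coorient them by $\omega$, and suppose that each is Poincar\'e dual to a positive multiple of $[\omega]$. Then a nonconstant entire $K$-quasiregular $\omega$-curve omits at most $C(n,K)$ of them. If $A$ is unbounded, the sum of the defects in Theorem \ref{thm:defect} is at most $C(n,K)$.
\end{cor}

\subsection*{Methods of the proofs and earlier work}

For Theorem \ref{thm:defect}, we follow the strategy of Eremenko and Sodin \cite{ES,ER}, in which a defect relation is read off from an inequality between limit measures. Nonlinear potential theory was used to prove Rickman's Picard theorem by Eremenko and Lewis \cite{EL} and by Bonk and Poggi-Corradini \cite{BP}. In our setting there is no equation to pass to the limit. The new step is Proposition \ref{prop:local}, which bounds the limit defect in a ball by its own total variation and by the density of the set where the curve is near $Z$. Its proof uses the Lipschitz truncation of Acerbi and Fusco \cite{AF}.

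Condition \eqref{eq:trans} is modeled on the quasiregular values of Kangasniemi and Onninen \cite{KO}. The Picard theorems for quasiregular values \cite{KO2,KZ} require an error coefficient which is integrable at infinity, whereas $\norm{Df}^n$ is not. For pseudoholomorphic curves in the projective plane, a Picard theorem was proved by Duval \cite{DU}.

The idea of letting two coordinates take turns in satisfying the distortion inequality appears in the examples of Iwaniec, Verchota, and Vogel \cite{IVV} and of Rosay \cite{RO}. The main task in Theorem \ref{thm:cantor}(2) is to build a Lipschitz map of positive asymptotic degree which omits $E$. Manin and Prywes \cite{MP} constructed such a map omitting $\bs^{n-2}$. Our recursion for homotopies is in the spirit of Berdnikov and Manin \cite{BM}, and the homotopies are assembled along the H-tree familiar from circuit layout.

\subsection*{Organization of the article}

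Section \ref{sec:size} contains the proof of Theorem \ref{thm:size}. The local estimate is established in Section \ref{sec:local} and applied in Section \ref{sec:defect} to Theorem \ref{thm:defect} and its corollaries. Sections \ref{sec:cantor} and \ref{sec:proj}, which are independent of the others, contain the constructions for Theorems \ref{thm:cantor} and \ref{thm:proj}.

\section{The size of the omitted set}\label{sec:size}

We need the following form of Gustin's boxing inequality, in which $\cH^{p-1}_\infty$ denotes Hausdorff content.

\begin{lem}\label{lem:box}
If $g\in BV(P)$ vanishes on an open set $O\subset P$, then
\[
\Bigl|\int_P g\Bigr|\,\cH^{p-1}_\infty(O)\leq C(P)\abs{Dg}(P).
\]
\end{lem}

\begin{proof}
We may assume that $g$ has mean value one. Since $\cH^{p-1}_\infty(P)<\infty$, we may also assume that $\abs{Dg}(P)$ is small. Then $\{g<1/2\}$ fills at most a quarter of $P$ by the Poincar\'e inequality. By the coarea formula, for some $t\in(0,1/2)$ the set $F=\{g<t\}$ has perimeter at most $2\abs{Dg}(P)$.

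Each $y\in O$ is the center of a ball $B(y,r)$ in which $F$ has density exactly $1/2$. By the relative isoperimetric inequality, the perimeter of $F$ in this ball is at least $cr^{p-1}$. The $5r$-covering theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Suppose that $E=\{y\colon Z_y\cap f(\R^n)=\emptyset\}$ has positive $\cH^{p-1}$-measure, and hence positive content. For a nonnegative $\eta\in C_c^\infty(\R^n)$, define a distribution $g$ on $P$ by
\[
g(\theta)=\int_{\R^n}\eta^nf^\ast(a_\ast b^\ast\theta),\qquad\theta\in\Omega^p(P).
\]
The operator $a_\ast b^\ast$ commutes with $d$ up to sign and is bounded in the supremum norm. Thus, for $\xi\in\Omega^{p-1}(P)$,
\[
\abs{g(d\xi)}\leq C\norm{\xi}_\infty R,\qquad\text{where }R=\int\eta^{n-1}\abs{\nabla\eta}\norm{Df}^{n-1}.
\]
Hence $g\in BV(P)$ and $\abs{Dg}(P)\leq CR$. Moreover, $g$ vanishes on the open set $P\setminus b(a^{-1}(f(\spt\eta)))$, which contains $E$. Lemma \ref{lem:box} gives $\abs{g(\vol_P)}\leq CR$ with $C$ independent of $\eta$.

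Since $\omega=c\,a_\ast b^\ast\vol_P+d\tau$ for a constant $c$ and a smooth form $\tau$, we obtain $\int\eta^nf^\ast\omega\leq CR$. By the distortion inequality and H\"older's inequality,
\[
\int\eta^n\norm{Df}^n\leq C\int\abs{\nabla\eta}^n.
\]
Balls have zero $n$-capacity in $\R^n$, so $f$ is constant, which is a contradiction.
\end{proof}

Theorem \ref{thm:cantor}(1) is the case where $P=\bs^n$, $I$ consists of two copies of $\bs^n\times\bs^n$, $a$ is the identity on both, and $b$ equals $\pi_1$ on one copy and $\pi_2$ on the other.

\section{A local estimate for defects}\label{sec:local}

In this section, we isolate the analytic part of the proof of Theorem \ref{thm:defect}.

Let $\Omega\subset\R^n$ be a domain and $\Lambda\geq 1$. Let $u\colon\Omega\to[0,\infty]$ be continuous and infinite only on a discrete closed subset $S$ of $\Omega$, with $u\in W^{1,n}_{\loc}(\Omega\setminus S)$. Let $G\in L^n_{\loc}(\Omega\setminus S)$, $W\in L^n_{\loc}(\Omega)$, and $\mu\in L^1_{\loc}(\Omega)$ be nonnegative, and let $X$ be a measurable vector field. We call $(u,G,W,X,\mu)$ a \emph{$\Lambda$-system} if $G=0$ on $\{u=0\}$, $\dv X=\mu$ in $\Omega\setminus S$, and
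\begin{equation}\label{eq:system}
\abs{\nabla u}\leq G,\qquad\abs{X}\leq\Lambda G^{n-1}+W^{n-1},\qquad G^n\leq\Lambda X\cdot\nabla u+W^n.
\end{equation}
We identify $\mu$ with a measure.

There are two ways to rescale a $\Lambda$-system. We may pull it back by $x\mapsto x_0+rx$, multiplying $G$ and $W$ by $r$, $X$ by $r^{n-1}$, and the density $\mu$ by $r^n$. This preserves masses and $L^n$-norms of $W$. We may also multiply $u,G,W$ by $c>0$ and $X,\mu$ by $c^{n-1}$.

Let $\eta\in C_c^\infty(\Omega)$ be nonnegative, and let $\varphi\geq 0$ be a nonincreasing Lipschitz function which vanishes near infinity. Testing $\dv X=\mu$ with $\eta^n\varphi(u)$ gives
\begin{equation}\label{eq:test}
\int\eta^n\abs{\varphi'(u)}(G^n-W^n)\leq\Lambda\int\varphi(u)(\eta^n\mu+X\cdot\nabla\eta^n).
\end{equation}
Take $\varphi(t)=((1+t)^{1-n}-(1+T)^{1-n})_+$, apply Young's inequality, and let $T\to\infty$. This yields
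\begin{equation}\label{eq:log}
\int\frac{\eta^nG^n}{(1+u)^n}\leq C(n,\Lambda)\int\bigl(\eta^n(\mu+W^n)+\abs{\nabla\eta}^n\bigr).
\end{equation}
Thus $\log(1+u)\in W^{1,n}_{\loc}(\Omega)$. By Trudinger's inequality, all powers of $u$ are locally integrable. H\"older's inequality then shows that $X\in L^1_{\loc}(\Omega)$.

For a ball $B$ of radius $r$, let $\vartheta_B$ be a cutoff function with values in $[0,1]$ which equals one on $B$, is supported in $2B$, and is $(2/r)$-Lipschitz.

\begin{prop}\label{prop:local}
Let $(u_k,G_k,W_k,X_k,\mu_k)$ be $\Lambda$-systems in $\Omega=B^n(2)$ for which $\mu_k(\Omega)\leq 1$, $\norm{W_k}_n\to 0$, and $\dv X_k=\mu_k-\nu_k$ with Radon measures $\nu_k\geq 0$. Suppose that the indicator functions of the sets $\{u_k>0\}$ converge weakly to a function $\chi$ which is not equal to one almost everywhere. Then a subsequence of $(\dv X_k)$ converges weakly to a signed Radon measure $\sigma$, and
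\begin{equation}\label{eq:key}
\Bigl|\int\vartheta_B\,d\sigma\Bigr|\leq C(n,\Lambda)\left(\frac{1}{\abs{2B}}\int_{2B}\chi\right)^{\frac{1}{2n}}\abs{\sigma}(4B)
\end{equation}
for every ball $B$ with $4B\Subset\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1: a priori bounds.} In Steps 1 and 2, constants may depend on anything except $k$ and the parameters $t$, $J$, and $F$ introduced below. Let $\Omega'\Subset\Omega$ be a ball on which $\chi\not\equiv 1$. For large $k$, the function $v_k=\log(1+u_k)$ vanishes on a subset of $\Omega'$ whose measure is bounded from below. By \eqref{eq:log} and the Poincar\'e inequality, $(v_k)$ is bounded in $W^{1,n}(\Omega')$. By Trudinger's inequality, $(u_k)$ is bounded in each $L^p(\Omega')$ with $p<\infty$. H\"older's inequality with exponents $\frac{n}{n-1},2n,2n$ now gives
\begin{equation}\label{eq:ui}
\int_F\abs{X_k}\leq C\abs{F}^{\frac1{2n}}\qquad\text{for measurable }F\subset\Omega'.
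\end{equation}
Since $\Omega'$ may be taken arbitrarily large, the measures $\nu_k$ are locally bounded, and $\sigma$ exists along a subsequence.

For $t\geq 1$, apply \eqref{eq:test} with $\varphi(u)=(t-u)_+$, and then Trudinger's inequality to $\min(u_k,t)$, whose $W^{1,n}$-norm is $O(t^{1/n})$. We obtain
\begin{equation}\label{eq:levels}
\int_{\Omega'\cap\{u_k<t\}}G_k^n\leq Ct,\qquad\abs{\Omega'\cap\{u_k\geq t\}}\leq Ce^{-ct}.
\end{equation}

Fix $B$. Inequality \eqref{eq:key} is trivial if $\abs{\sigma}(4B)=0$ or if the mean value $\theta$ of $\chi$ on $2B$ is at least $1/2$. We may therefore assume that $\theta<1/2$ and, after a fixed rescaling, that $B$ has radius one and $\abs{\sigma}(4B)=1$. The bounds above remain valid on $4B$ with different constants.

\emph{Step 2: truncation.} Let $H_k$ be the maximal function of $\abs{\nabla v_k}1_{4B}$. The sequence $(H_k)$ is bounded in $L^n(\R^n)$. Let $J$ be a positive integer and set $F_{k,\lambda}=4B\cap\{H_k>\lambda\}$. Summing over $\lambda=2,4,\ldots,2^J$ and using \eqref{eq:ui} and \eqref{eq:levels}, we get
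\begin{align*}
\sum_\lambda\Bigl(\lambda\int_{F_{k,\lambda}}\abs{X_k}+\lambda^n\abs{F_{k,\lambda}}\Bigr)
&\leq 2\int_{4B}\min(H_k,2^J)\abs{X_k}+2\int H_k^n\\
&\leq Ct^{\frac{n-1}{n}}+C2^Je^{-\frac{ct}{2n}}.
\end{align*}
When $t$ is a large multiple of $J$, this is $O(J^{(n-1)/n})$, while the sum has $J$ terms. Given a small $\varepsilon>0$, we can thus fix $J$ and find, for each large $k$, a level $\lambda=\lambda_k\in[2,2^J]$ for which $F_k=F_{k,\lambda}$ satisfies
\begin{equation}\label{eq:bad}
\lambda\int_{F_k}\abs{X_k}+\lambda^n\abs{F_k}\leq\varepsilon.
\end{equation}
Up to a null set, $v_k$ is $C(n)\lambda$-Lipschitz on $4B\setminus F_k$. Extend it from this set to a nonnegative $C(n)\lambda$-Lipschitz function $w_k$ on $\R^n$. Then $\nabla w_k=\nabla v_k$ almost everywhere in $4B\setminus F_k$.

\emph{Step 3: the estimate.} From now on, $C$ depends only on $n$ and $\Lambda$. Let $\eta$ be a standard cutoff function which equals one on $2B$ and is supported in $3B$. Set $\psi_k=\eta^ne^{-(n-1)w_k}$. For fixed $J$, these functions are uniformly Lipschitz and have values in $[0,1]$. By the Arzel\`a--Ascoli theorem,
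\[
-\int X_k\cdot\nabla\psi_k=\int\psi_k\,d(\mu_k-\nu_k)\leq\abs{\sigma}(4B)+o(1)=1+o(1).
\]
By \eqref{eq:bad}, the set $F_k$ contributes at most $C\varepsilon$ in absolute value to the left side. Outside $F_k$, the integrand on the left is
\[
(n-1)\frac{\eta^nX_k\cdot\nabla u_k}{(1+u_k)^n}-n\frac{\eta^{n-1}X_k\cdot\nabla\eta}{(1+u_k)^{n-1}}.
\]
Hence \eqref{eq:system} and Young's inequality give, for large $k$,
\begin{equation}\label{eq:good}
\int_{2B\setminus F_k}\frac{G_k^n}{(1+u_k)^n}\leq C.
\end{equation}

Together with \eqref{eq:bad}, this shows that $\int_{2B}\abs{\nabla w_k}^n\leq C$. Since $\theta<1/2$ and $\varepsilon$ is small, $w_k$ vanishes on at least a quarter of $2B$. Trudinger's inequality gives $\int_{2B}e^{2n(n-1)w_k}\leq C$. Now $1+u_k=e^{w_k}$ outside $F_k$, and $G_k=0$ where $u_k=0$. By \eqref{eq:good} and H\"older's inequality,
\[
\int_{2B\setminus F_k}G_k^{n-1}\leq C\abs{2B\cap\{u_k>0\}}^{\frac1{2n}}.
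\]
Therefore
\[
\Bigl|\int\vartheta_B\,d\sigma\Bigr|\leq 2\limsup_{k\to\infty}\int_{2B}\abs{X_k}\leq C\theta^{\frac1{2n}}+C\varepsilon,
\]
and we let $\varepsilon\to0$.
\end{proof}

\section{The defect relation}\label{sec:defect}

We first associate a system to each divisor. We use two known results. Quasiregular curves belong to $W^{1,p}_{\loc}$ for some $p>n$ \cite{OP}. The second result is the single-point Reshetnyak theorem \cite[Theorem 1.2]{KO}: \emph{if a nonconstant continuous map $h\in W^{1,n}_{\loc}(\Omega,\R^n)$ on a domain $\Omega\subset\R^n$ satisfies $\norm{Dh}^n\leq KJ_h+\Sigma\abs{h}^n$ with $\Sigma\in L^p_{\loc}(\Omega)$ for some $p>1$, then its zeros are isolated and have positive local index.}

\begin{lem}\label{lem:system}
Let $f$ be an entire quasiregular $\omega$-curve which is transversally $L$-quasiregular along $Z$. Then $S=f^{-1}(Z)$ is discrete, and the index $i(x)$ of $s\circ f$ is positive at each $x\in S$. If $[Z]=a[\omega]$ with $a>0$ and $0<\varepsilon<1/2$, then there is a $\Lambda(n,L)$-system in $\R^n$ with $\mu=\star f^\ast\omega$ for which
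\[
\{u>0\}=\{\abs{s\circ f}<\varepsilon\},\qquad W^n\leq C\mu,\qquad\dv X=\mu-\frac1a\sum_{x\in S}i(x)\delta_x.
\]
\end{lem}

\begin{proof}
Let $h=s\circ f$. In a local orthonormal frame, $\nabla h=Dh+O(\abs{h}\norm{Df})$. By \eqref{eq:trans} and Young's inequality,
\[
\norm{Dh}^n\leq 2LJ_h+C\abs{h}^n\norm{Df}^n.
\]
By the results just quoted, each zero of $h$ is either isolated with positive index or an interior point of $S$. The interior of $S$ is therefore closed. It is not all of $\R^n$, so it is empty.

Let $\Theta$ be Chern's global angular form on $V\setminus\{0\}$; see \cite{CH} and \cite[\S\S 11--12]{BT}. It is pulled back from the unit sphere bundle, it restricts on each sphere to the round volume form of mass one, and $d\Theta$ is pulled back from $U$. Let $\rho$ be smooth with $\rho=-1$ on $[0,1/2]$ and $\rho=0$ on $[3/4,\infty)$. Then $d(\rho(\abs{v})\Theta)$ extends to a Thom form $\Phi$. Choose $\xi\in\Omega^{n-1}(N)$ with $d\xi=a\omega-s^\ast\Phi$. The form
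\[
\tau=\xi+\rho(\abs{s})s^\ast\Theta
\]
is smooth on $N\setminus Z$ and satisfies $d\tau=a\omega$ there.

Define $X$ by $\iota_X\vol_{\R^n}=f^\ast\tau$. On $\{\abs{h}<\varepsilon\}$, put $u=\log(\varepsilon/\abs{h})$ and $G=\norm{\nabla h}/\abs{h}$. Put $u=G=0$ elsewhere. Then $\abs{\nabla u}\leq G$ and $\dv X=a\mu$ outside $S$. On $\{u=0\}$, we have $\abs{X}\leq C\norm{Df}^{n-1}$.

Let $\Theta_0$ be the form which agrees with $\Theta$ on vertical vectors and annihilates horizontal ones. On $\{u>0\}$, write $X=X_0+Y$, where $X_0$ corresponds to $-h^\ast\Theta_0$. With $c_n=1/\abs{\bs^{n-1}}$, we have
\[
\abs{X_0}\leq c_nG^{n-1},\qquad X_0\cdot\nabla u=c_n\frac{\det\nabla h}{\abs{h}^n},\qquad\abs{Y}\leq C\norm{Df}(G+\norm{Df})^{n-2}.
\]
The last bound holds because $\Theta-\Theta_0$ vanishes on tuples of vertical vectors. Now \eqref{eq:trans} and Young's inequality give \eqref{eq:system} with $\Lambda=\Lambda(n,L)$, provided that $W$ is a sufficiently large constant multiple of $\norm{Df}$.

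By the discussion after \eqref{eq:log}, $X$ is locally integrable. Let $x\in S$ and trivialize $V$ over a ball $U'$ containing $f(x)$. On $U'\times\bs^{n-1}$, the form $\Theta$ is the sum of the normalized volume form of $\bs^{n-1}$, a smooth form pulled back from $U'$, and an exact form. By Stokes' theorem, the flux of $X$ through $\partial B^n(x,r)$ tends to $-i(x)$ as $r\to0$ outside a null set of radii. Hence $\dv X=a\mu-\sum_{x\in S}i(x)\delta_x$. It remains to rescale the system with $c^{n-1}=1/a$.
\end{proof}

Let now $f$ and $Z_1,\ldots,Z_q$ be as in Theorem \ref{thm:defect}. By compactness, we may choose $\varepsilon$ so that no point lies in more than $\ell$ of the sets $\{\abs{s_j}\leq\varepsilon\}$. Lemma \ref{lem:system} gives $q$ systems with $\dv X_j=\mu-\nu_j$, where $\nu_j(B^n(r))=\mathbf{n}(r,Z_j)/a_j$.

Let $\zeta(x)=\prod_{i=1}^n(1-\sqrt n\abs{x_i})_+$. This function is supported in the closed unit ball, and its translates by $n^{-1/2}\Z^n$ sum to one. For $B=B^n(x_0,r)$, put $\zeta_B(x)=\zeta((x-x_0)/r)$.

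\begin{lem}\label{lem:ball}
There are constants $C_0=C_0(n,L)$ and $C_1$ such that, for every ball $B\subset\R^n$,
\[
\sum_{j=1}^q\Bigl(\int\zeta_B\,d(\mu-\nu_j)\Bigr)_+\leq C_0\,\ell\,\mu(2B)+C_1.
\]
\end{lem}

\begin{proof}
Suppose that the inequality fails with $C_1=k$ on a ball $B_k$ for each $k$, where $C_0$ is chosen below. The left side is at most $q\mu(2B_k)$, so $M_k=\mu(2B_k)\to\infty$. Map $2B_k$ onto $\Omega=B^n(2)$ and rescale the systems with $c^{n-1}=1/M_k$. The rescaled measures $\mu_k$ have mass one, and $\int W_{j,k}^n\leq CM_k^{-1/(n-1)}\to0$.

After passing to a subsequence, $\mu_k\to\mu_\infty$ weakly in $\Omega$, and the indicator functions of $\{u_{j,k}>0\}$ converge weakly to functions $\chi_j$ with $\sum_j\chi_j\leq\ell$. At most $\ell$ indices have $\chi_j\equiv1$, and each of them contributes at most one to the rescaled left side. For the other indices, Proposition \ref{prop:local} gives limit measures $\sigma_j\leq\mu_\infty$ which satisfy \eqref{eq:key}.

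Let $g_j$ be the density of the absolutely continuous part of $\sigma_j$ with respect to $\mu_\infty$. For $\mu_\infty$-almost every $x$, the differentiation theorem for measures gives
\[
\abs{\sigma_j-g_j(x)\mu_\infty}(B^n(x,r))=o\bigl(\mu_\infty(B^n(x,r))\bigr)\qquad\text{as }r\to0.
\]
For $\mu_\infty$-almost every $x$, there are also arbitrarily small balls $B$ centered at $x$ with $\mu_\infty(4B)\leq5^n\mu_\infty(B)$. Indeed, otherwise $\mu_\infty(B^n(x,r))=o(r^n)$, and this happens only on a $\mu_\infty$-null set. Along these balls,
\[
\Bigl|\int\vartheta_B\,d\sigma_j\Bigr|\geq(\abs{g_j(x)}-o(1))\mu_\infty(B),\qquad\abs{\sigma_j}(4B)\leq(5^n\abs{g_j(x)}+o(1))\mu_\infty(B).
\]
If $g_j(x)\neq0$, then \eqref{eq:key} shows that the mean value of $\chi_j$ on $2B$ is eventually at least $c=c(n,L)>0$. Hence at most $\ell/c$ of the numbers $g_j(x)$ are nonzero.

Since $\sigma_j\leq\mu_\infty$, it follows that $\sum_j\sigma_j^+\leq(\ell/c)\mu_\infty$. The upper limit of the rescaled left side is thus at most $\ell+\ell/c$. This is a contradiction when $C_0=2+1/c$.
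\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
For large $r$, let $\delta=A(r)^{-1/(2n)}$. Let $\cE$ be the set of large radii $r$ for which
\[
A((1-3\delta)r)<(1-\delta^{1/2})A(r).
\]
Put $\delta_k=2^{-k/(2n)}$. If $r\in\cE$ and $2^k\leq A(r)<2^{k+1}$, then $A$ increases by at least $2^k\delta_k^{1/2}$ on $[e^{-4\delta_k}r,r]$. At most $2\delta_k^{-1/2}$ such intervals can be pairwise disjoint. These radii therefore have logarithmic measure at most $16\delta_k^{1/2}$, and $\cE$ has finite logarithmic measure.

Sum the inequality of Lemma \ref{lem:ball} over the balls $B$ of radius $\delta r$ whose centers lie in $\delta rn^{-1/2}\Z^n\cap B^n((1-2\delta)r)$. There are $O(\delta^{-n})=O(A(r)^{1/2})$ of them. The balls $2B$ lie in $B^n(r)$ and have overlap at most $C(n)$. The function $\sum_B\zeta_B$ is at most one, vanishes outside $B^n(r)$, and equals one on $B^n((1-3\delta)r)$. Thus
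\[
\sum_{j=1}^q\Bigl(A((1-3\delta)r)-\frac{\mathbf{n}(r,Z_j)}{a_j}\Bigr)_+\leq C(n)C_0\,\ell A(r)+O(A(r)^{1/2}).
\]
Divide by $A(r)$ and let $r\to\infty$ outside $\cE$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:picard}]
If $A$ is unbounded, apply Theorem \ref{thm:defect}. Suppose that $A$ is bounded and $q>\ell$. There are radii $r_k\to\infty$ with $r_k\int_{\partial B^n(r_k)}\norm{Df}^n\to0$, and we may assume that Stokes' theorem holds for $f$ on the balls $B^n(r_k)$. By the Sobolev embedding on spheres, a subsequence of the sets $f(\partial B^n(r_k))$ converges to a point. This point lies outside some $Z_j$. With the form $\tau$ from the proof of Lemma \ref{lem:system},
\[
a_jA(r_k)=\int_{\partial B^n(r_k)}f^\ast\tau\leq C\int_{\partial B^n(r_k)}\norm{Df}^{n-1}\to0.
\]
Hence $f$ is constant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kernel}]
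Pull the normal bundle of $Z_j$ back to a tubular neighborhood, and let $s$ be the tautological section. At the points of $Z_j$, we have $\norm{\nabla s}=1$ and $\omega=\norm{\omega}\det\nabla s$. Given $\delta>0$, the section $h=s\circ f$ therefore satisfies
\[
\det\nabla h\geq(K^{-1}-\delta)\norm{Df}^n,\qquad\norm{\nabla h}^n\leq(1+\delta)\norm{Df}^n
\]
on the preimage of a sufficiently thin tube. After multiplying $s$ by a large constant, we obtain \eqref{eq:trans} with $L=2K$. A curve contained in $Z_j$ has $f^\ast\omega=0$ and is constant. Thus Theorem \ref{thm:defect} and Corollary \ref{cor:picard} apply with $\ell=1$.
\end{proof}

\section{A curve omitting a Cantor set}\label{sec:cantor}

In this section, $n\geq3$ and $\bs^n=\R^n\cup\{\infty\}$. Let $Q=[-1,1]^n$, let $o$ be a vertex of $Q$, and let $D$ be the closed unit ball of $\R^{n-1}$.

A \emph{loop} is a Lipschitz map $\R^{n-1}\to Q$ which equals $o$ outside $D$. A \emph{homotopy} is a Lipschitz map $H\colon[0,1]\times\R^{n-1}\to Q$ for which each $H(t,\cdot)$ is a loop. It is \emph{positive} if $J_H\geq0$ almost everywhere. In particular, a homotopy whose image has measure zero is positive.

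Fix a loop $\psi_0$ of degree one onto $\partial Q$ for which the map $(t,y)\mapsto t\psi_0(y)$, $t>0$, has nonnegative Jacobian. Fix also two disjoint closed balls $D_1,D_2$ of radius $1/4$ in the interior of $D$. For a loop $\varphi$, let $\varphi\vee\varphi$ be the loop which is a translated and dilated copy of $\varphi|_D$ on each $D_i$ and equals $o$ elsewhere.

\subsection*{A substitution}

Let $m\geq2$. Divide $Q$ into $m^n$ congruent cubes with centers $c_i$, and let $\Sigma$ be the union of their boundaries. Put $S_i^r(x)=c_i+rx$ for $0<r\leq1/m$. For a suitable $c=c(n)\in(0,1)$, the interior of $D$ contains $2m^n$ disjoint closed balls of radius $\rho=cm^{-n/(n-1)}$. Label two of these balls with each index $i$. Set $\delta=\rho/2$ and $S_i=S_i^\delta$.

Let $\Gamma$ be a star-shaped metric tree with center $\ast$ and leaves $l_i$, $1\leq i\leq m^n$. For $\delta\leq r\leq1/m$, define $\gamma_r\colon\Gamma\to Q$ as follows. The first half of the $i$th leg follows a fixed polygonal path in $\Sigma$ from $o$ to $S_i^{1/m}(o)$. The second half runs linearly from this point to $S_i^r(o)$. Write $\gamma=\gamma_\delta$.

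A \emph{pattern} is a finite family of disjoint labeled closed balls in the interior of $D$, together with a Lipschitz map $\beta\colon\R^{n-1}\to\Gamma$ which equals $\ast$ outside $D$ and $l_i$ on the balls with label $i$. A pattern transforms a loop $\varphi$ into the loop
\[
y\mapsto\begin{cases}S_i\bigl(\varphi((y-y_0)/r)\bigr)&\text{on a ball with center }y_0\text{, radius }r\text{, and label }i,\\ \gamma(\beta(y))&\text{elsewhere.}\end{cases}
\]
Recall that Lipschitz maps into a finite metric tree can always be extended. Hence the $2m^n$ balls chosen above belong to a pattern. We denote its action by $T$, and let $T$ act on homotopies separately at each time. Then $T$ preserves positivity.

\begin{lem}\label{lem:T}
There is a constant $C_m\geq\max(1,\Lip\psi_0)$ with the following properties.
\begin{enumerate}
\item For loops and homotopies, $\Lip(TH)\leq\max(C_m,\frac12\Lip H)$. For homotopies, also $\norm{\partial_t(TH)}_\infty\leq\frac12\norm{\partial_tH}_\infty$.
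\item For each loop $\varphi$, there is a $C_m(1+\Lip\varphi)$-Lipschitz homotopy from $T(\varphi\vee\varphi)$ to $T\varphi\vee T\varphi$ with image in the null set $\gamma(\Gamma)\cup\bigcup_iS_i(\varphi(D))$.
\item There is a positive $C_m$-Lipschitz homotopy from $T\psi_0$ to $\psi_0\vee\psi_0$ with image $Q\setminus\bigcup_i\operatorname{int}S_i(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from $\delta=\rho/2\leq1/2$.

Both loops in (2) are obtained from $\varphi$ by patterns which do not depend on $\varphi$ and have four balls with each label. Since $n-1\geq2$, these two configurations are joined by a smooth path of configurations of disjoint labeled balls in the interior of $D$: shrink the balls, move them, and expand them again. Extend $\beta$ to a Lipschitz map $[0,1]\times\R^{n-1}\to\Gamma$ with the prescribed values at both ends, outside $D$, and on the moving balls. Applying this path of patterns to $\varphi$ proves (2).

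For (3), replace $S_i$ and $\gamma$ in the definition of $T\psi_0$ by $S_i^r$ and $\gamma_r$, and let $r$ increase from $\delta$ to $1/m$. This homotopy is positive on the balls by the choice of $\psi_0$, and its Jacobian vanishes elsewhere. It has the required image. It ends at a loop in $\Sigma$ with homology class
\[
2\sum_i[\partial S_i^{1/m}(Q)]=2[\partial Q],
\]
which is also the class of $\psi_0\vee\psi_0$. The complex $\Sigma$ is $(n-2)$-connected. By the Hurewicz theorem, the two loops are joined by a homotopy in $\Sigma$, which may be taken Lipschitz because $\Sigma$ is a polyhedron.
\end{proof}

\subsection*{The Cantor set}

For $j\geq1$, let $m_j$ be the largest $m\leq j+1$ with $C_m\leq C_22^{j/4}$. Then $m_j\to\infty$. Denote the objects associated to $m_j$ by $T_j$, $S_{j,i}$, and $\delta_j$. The \emph{cubes of level $k$} are the sets $S_{1,i_1}\circ\cdots\circ S_{k,i_k}(Q)$. Let $E$ be the set of points which lie in a cube of every level.

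There are $N_k=(m_1\cdots m_k)^n$ disjoint cubes of level $k$. Their side length is $2\Delta_k$, where
\[
\Delta_k=\delta_1\cdots\delta_k=(c/2)^kN_k^{-1/(n-1)}.
\]
In particular, $\cH^{n-1}(E)=0$. Consider the measure on $E$ which gives mass $1/N_k$ to each cube of level $k$. A ball of radius $r\in[\Delta_{k+1},\Delta_k)$ has mass at most $C/N_k$. The numbers $\Delta_k$ decay faster than exponentially, and $\delta_{k+1}\geq(c/2)(k+2)^{-2}$. Hence $1/N_k\leq C(s)\Delta_{k+1}^s$ for each $s<n-1$. By the mass distribution principle, $E$ has Hausdorff dimension $n-1$.

Define $\psi_k=T_1\cdots T_k\psi_0$. This loop wraps $2^k$ times around $E$. The next lemma shows, in particular, that its Lipschitz constant stays bounded.

\begin{lem}\label{lem:double}
For each $k\geq0$, there is a positive homotopy from $\psi_{k+1}$ to $\psi_k\vee\psi_k$ which omits $E$ and whose Lipschitz constant is bounded independently of $k$. The images of these homotopies cover $Q\setminus E$.
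\end{lem}

\begin{proof}
For $0\leq j\leq k$, put $\varphi_j=T_{j+1}\cdots T_k\psi_0$, so that $\varphi_k=\psi_0$ and $\varphi_0=\psi_k$. By Lemma \ref{lem:T}(1), $\Lip\varphi_j\leq2C_22^{j/4}$.

Let $H_{k+1}$ be the homotopy from $T_{k+1}\psi_0$ to $\varphi_k\vee\varphi_k$ given by Lemma \ref{lem:T}(3). For $1\leq j\leq k$, let $H_j$ be the homotopy from $T_j(\varphi_j\vee\varphi_j)$ to $\varphi_{j-1}\vee\varphi_{j-1}$ given by Lemma \ref{lem:T}(2). In all cases $\Lip H_j\leq3C_2^22^{j/2}$. The positive homotopies
\[
\widetilde H_j=T_1\cdots T_{j-1}H_j,\qquad j=k+1,k,\ldots,1,
\]
form a chain from $\psi_{k+1}$ to $\psi_k\vee\psi_k$. By Lemma \ref{lem:T}(1),
\[
\Lip\widetilde H_j\leq6C_2^2,\qquad\norm{\partial_t\widetilde H_j}_\infty\leq6C_2^22^{-j/2}.
\]
Run $\widetilde H_j$ for a time proportional to $2^{-j/2}$. This gives the uniform Lipschitz bound.

None of these homotopies meets the interior of a cube of level $k+1$, so they omit $E$. The homotopy $\widetilde H_{k+1}$ covers all other points of the cubes of level $k$, and the last claim follows.
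\end{proof}

\subsection*{Assembling the homotopies}

Let $\mathcal L=(2\Z)^2\times\Z^{n-3}$.

\begin{lem}\label{lem:tree}
There is a Lipschitz map $F\colon[0,1]\times\R^{n-1}\to Q$ with image $Q\setminus E$ and $J_F\geq0$ for which $F(0,\cdot)=o$ and $F(1,\cdot)$ descends to a map $\R^{n-1}/\mathcal L\to\partial Q$ of degree one.
\end{lem}

\begin{proof}
Let $v$ be the $2$-adic valuation. The vertices of the H-tree are the pairs $(x_1,x_2)$ of nonzero integers with $v(x_1)-v(x_2)\in\{0,1\}$. The level of a vertex is $v(x_1)+v(x_2)$. A vertex of level $2k+1$ has the two children $(x_1\pm2^k,x_2)$, and a vertex of level $2k+2$ has the two children $(x_1,x_2\pm2^k)$. Every vertex has exactly one parent, whose level is higher by one. The leaves are the pairs of odd integers.

Join parents to children by segments. Interior lattice points of horizontal edges satisfy $v(x_1)<v(x_2)$, and those of vertical edges satisfy $v(x_1)\geq v(x_2)+2$. It follows that edges meet only at common endpoints.

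Place a copy of this graph in each plane $\{1/2\}\times\R^2\times\{z'\}$, $z'\in\Z^{n-3}$. Direct each edge from parent to child and label it with the level of the child. At each leaf, add an edge with label $0$ directed straight to $\{1\}\times\R^{n-1}$.

Tile the slab by the unit cubes $[0,1]\times(z+[-\frac12,\frac12]^{n-1})$, $z\in\Z^{n-1}$. For each face crossed by an edge, choose a similarity $\iota$ from $D$ onto the ball of radius $1/4$ at the center of the face. We require that the direction of the edge, followed by the frame of $\iota$, is positively oriented, and that the linear part of $\iota$ depends only on this direction. On the top faces, take $\iota(y)=(1,z+y/4)$. If the edge has label $k$, set $F=\psi_k\circ\iota^{-1}$ on $\iota(D)$. Set $F=o$ on the remaining parts of all faces.

There are three kinds of tiles. If a tile misses the graph, let $F=o$ in it.

Suppose that a tile has one incoming and one outgoing face, both with label $k$. Choose an orientation preserving bi-Lipschitz embedding $e$ of $[0,1]\times D$ into the tile which meets the boundary only at its ends and agrees there with the two maps $\iota$. It is obtained by thickening an arc, and the end frames can be matched because $SO(n-1)$ is connected. Put $F(e(t,y))=\psi_k(y)$, and $F=o$ elsewhere in the tile.

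Each remaining tile has one incoming face with label $k+1$ and two outgoing faces with label $k$. Thickening a tripod, we embed
\[
([0,1]\times D)\cup([1,2]\times(D_1\cup D_2))
\]
in the same way, with $\{0\}\times D$ as the incoming end. The outgoing ends $\{2\}\times D_i$ are identified with $D$ by translation and dilation. On $[0,1]\times D$, let $F\circ e$ be the homotopy of Lemma \ref{lem:double}. On the two legs, let $F\circ e$ be independent of $t$. Again $F=o$ elsewhere in the tile.

Up to translation, finitely many embeddings suffice. Hence $F$ is Lipschitz, $J_F\geq0$, and the image of $F$ is $Q\setminus E$. The map $F(1,\cdot)$ consists of one copy of $\psi_0$ above each leaf, and the leaves form a coset of $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cantor}(2)]
By Alexander's theorem \cite{AL}, there is an orientation preserving piecewise linear branched cover of an $(n-1)$-torus onto $\partial Q$. Lift it to a map $\alpha\colon\R^{n-1}\to\partial Q$. After a linear change of variables, we may assume that its period lattice is a sublattice of $\mathcal L$ whose index equals the degree of the cover. Then $\alpha$ and $F(1,\cdot)$ have the same degree on the torus of $\alpha$. By Hopf's theorem, they are joined by a periodic Lipschitz homotopy in $\partial Q$. Use this homotopy to define $F$ for $1\leq t\leq2$, and put
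\[
F(t,x)=\begin{cases}(t-1)\alpha(x),&2\leq t\leq6,\\ 5\alpha(x)/(7-t),&6\leq t\leq7,\\ o/(t-7),&7\leq t\leq8.\end{cases}
\]
Extend $F$ with period $8$ in $t$.

The map $F\colon\R^n\to\bs^n$ is Lipschitz for the spherical metric and has image $\bs^n\setminus E$. Its Jacobian is nonnegative. Since $\alpha$ is nondegenerate on each simplex, the Jacobian is bounded below by some $c_0>0$ when $t\in[2,6]+8\Z$. Consequently,
\[
f(t,x)=(F(t,x),F(t+4,x))
\]
is Lipschitz and satisfies $\star f^\ast\vol^\times\geq c_0$ almost everywhere. It is therefore a quasiregular curve.
\end{proof}

\begin{rem}\label{rem:signed}
Let $n\geq4$ and $M=\bs^{n-1}\times\bs^1$. Let $(f_1,f_2)$ and $E$ be the curve and the set just constructed, in dimension $n-1$. Then
\[
(x,\theta)\mapsto\bigl((f_1(x),e^{i\theta}),(f_2(x),e^{i\theta})\bigr)
\]
is a quasiregular curve $\R^n\to M\times M$ for the form $\pi_1^\ast\vol_M+\pi_2^\ast\vol_M$. Both summands are products of closed forms of positive degree, and both have nonnegative pull-backs. The curve is thus signed in the sense of \cite{HE}. Both of its coordinates omit the set $E\times\bs^1$, which has dimension $n-1$.
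\end{rem}

\section{A family of examples in projective space}\label{sec:proj}

Let $(z,w,w_3,\ldots,w_m)$ be affine coordinates on $\CP^m$ and put $t_j=e^{-10j}$. By the Vandermonde determinant, the hyperplanes
\[
H_j=\{w-t_jz+t_j^2+t_j^3w_3+\cdots+t_j^mw_m=0\},\qquad j\geq1,
\]
are in general position. In the $(z,w)$-plane, $H_j$ is the graph of $s_j(z)=t_jz-t_j^2$.

\begin{proof}[Proof of Theorem \ref{thm:proj}(1)]
Fix $J\geq1$, and write $\zeta=x+iy$ and $z=e^\zeta$. We construct a curve $f(\zeta)=(z,h(\zeta),0,\ldots,0)$ which omits $H_j$ for all $j\geq J$.

Choose smooth functions $\alpha,\beta,\chi,\kappa\colon\R\to[0,1]$ as follows:
\begin{itemize}
\item $\alpha=1$ on $(-\infty,2]$, and $\{\alpha>0\}=(-\infty,4)$;
\item $\beta=1$ on $[8,\infty)$, and $\{\beta>0\}=(6,\infty)$;
\item $\chi=0$ on $(-\infty,4]$, and $\chi=1$ on $[6,\infty)$;
\item $\kappa$ is supported in $(3,7)$ and is positive on $[4,6]$.
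\end{itemize}
On the strip $\Sigma_j=\{-2\leq x+10j\leq8\}$, $j\geq J$, we evaluate these functions at $x+10j$ and set
\[
h_0=s_j+\alpha t_j^2+\beta(t_{j-1}z-s_j).
\]
To the right of $\Sigma_J$, set $h_0=t_{J-1}z$. Since $h_0=t_jz$ on the left edge of $\Sigma_j$ and $h_0=t_{j-1}z$ on the right edge, $h_0$ is smooth on $\C$. On $\Sigma_j$, we have $\abs{\nabla h_0}\leq Ct_{j-1}\abs{z}$ with an absolute constant $C$.

On $\Sigma_j$, either $h_0/z=t_j$, or $\abs{t_j/z}\leq e^{-2}$ and $h_0/z$ is a convex combination of $t_j$, $t_j(1-t_j/z)$, and $t_{j-1}$. Thus $t_j/2\leq\abs{h_0/z}\leq t_{j-1}$. On the other hand, $\abs{s_i/z}\leq2t_i$ for $i>j$, and $\abs{s_i/z}\geq(e^2-1)t_{j-1}$ for $i<j$. Therefore
\begin{equation}\label{eq:sep}
\abs{h_0-s_i}\geq t_j\abs{z}/4\qquad\text{on }\Sigma_j\text{ for }i\neq j.
\end{equation}
To the right of $\Sigma_J$, we have $\abs{h_0-s_i}\geq t_{J-1}\abs{z}/2$ for all $i\geq J$.

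It remains to move the curve off $H_j$ in $\Sigma_j$. The function $t_{j-1}-t_j+t_j^2/z$ has positive real part there. Hence $t_{j-1}z-s_j=t_j^2e^{L_j}$, where $L_j(\zeta)-\zeta$ is holomorphic and $2\pi i$-periodic. It follows that $h_0-s_j=t_j^2(\alpha+\beta)e^{\chi L_j}$. Put
\[
h=h_0+\frac{\varepsilon_j\kappa}{\sqrt{1+y^2}}\,e^{\chi L_j}\quad\text{on }\Sigma_j,
\]
and $h=h_0$ to the right of $\Sigma_J$. Since $\alpha+\beta$ and $\kappa$ have no common zero, $h-s_j$ does not vanish on $\Sigma_j$.

The function $e^{\chi L_j}$ is bounded on $\Sigma_j$ and its gradient is $O(1+\abs{y})$. For a small $\varepsilon_j>0$, both $\abs{h-h_0}$ and $\abs{\nabla(h-h_0)}$ are therefore at most $t_j\abs{z}/8$. By \eqref{eq:sep}, $f$ omits every $H_j$ with $j\geq J$.

To the right of $\Sigma_J$, the curve is holomorphic. Elsewhere it stays within $O(t_{J-1})$ of the origin, and $\abs{\nabla h}\leq Ct_{J-1}\abs{z}$ while $\abs{dz/d\zeta}=\abs{z}$. Its distortion thus tends to one as $J\to\infty$.
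\end{proof}

The closure of $f(\C)$ contains no point of $H_i\cap H_j$ for distinct $i,j\geq J$. Over $\C\setminus\{0\}$, this follows from the estimates above. The limit points over $z=0$ and $z=\infty$ lie on none of these hyperplanes.

\begin{proof}[Proof of Theorem \ref{thm:proj}(2)]
By Bertini's theorem, we may restrict to a generic plane and assume that $m=2$. The divisor $D$ then consists of smooth curves of degrees $d_1,\ldots,d_k$ which meet transversally and have no triple points. The tuples of homogeneous polynomials defining such configurations form a nonempty Zariski open set $\mathcal U$, which is connected and dense.

Take a quasiregular curve $f$ as above and $d_1+\cdots+d_k$ of the lines it omits. Group them into $k$ reducible curves of degrees $d_1,\ldots,d_k$, and let $D'$ be their union. Near the compact set $Y=\overline{f(\C)}$, the equation of $D'$ vanishes transversally. Hence, for a nearby configuration $D^0$ in $\mathcal U$, there is a diffeomorphism $\Psi$ of $\CP^2$ which is $C^1$-close to the identity and satisfies $\Psi^{-1}(D^0)=D'$ near $Y$. The distortion inequality is stable under such perturbations. Thus $\Psi\circ f$ is a quasiregular curve omitting $D^0$, and $\Psi(Y)$ contains no node of $D^0$.

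Join $D^0$ to $D^1=D$ by a smooth path $D^t=\bigcup_iD_i^t$ in $\mathcal U$. Each $D_i^t$ is a symplectic submanifold. The normal component of a Hamiltonian vector field along $D_i^t$ is therefore determined by the normal derivative of the Hamiltonian, and its tangential component by the restriction to $D_i^t$. These data can be prescribed independently. We may thus choose smooth time-dependent Hamiltonians $g_i$ whose flows carry $D_i^0$ to $D_i^t$ and which, at each node $p(t)\in D_i^t$, have value zero and Hamiltonian vector field $p'(t)$.

Let $\rho_i$ be the squared Fubini--Study norm of the equation of $D_i^t$. Away from the nodes, define
\[
\chi_i=\frac{\rho_i^{-1}}{\sum_l\rho_l^{-1}},\qquad g=\sum_i\chi_ig_i.
\]
These functions extend smoothly over the regular points of $D^t$, and $dg=dg_i$ along $D_i^t$.

Let $r$ be the distance to a node $p(t)\in D_i^t\cap D_j^t$. Then $\rho_i+\rho_j$ is comparable to $r^2$. Hence $d\chi_j=O(1/r)$, while $\chi_l=O(r^2)$ and $d\chi_l=O(r)$ for $l\neq i,j$. Moreover, $g_j-g_i$ vanishes to second order at $p(t)$. Consequently $dg=dg_i+O(r)$, and the Hamiltonian vector field of $g$ is $p'(t)+O(r)$ near $p(t)$.

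By Gr\"onwall's inequality, no trajectory reaches a node in either direction of time. The time-one map $\Phi$ is therefore a symplectomorphism between the complements of the nodes, and it maps $D^0$ to $D$ there. Its derivative is bounded on the compact set $\Psi(Y)$. It follows that $\Phi\circ\Psi\circ f$ is a nonconstant smooth quasiregular $\omega_{\FS}$-curve which omits $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984).

\bibitem{AL} J.~W. Alexander, \emph{Note on Riemann spaces}, Bull. Amer. Math. Soc. 26 (1920).

\bibitem{BM} A.~Berdnikov and F.~Manin, \emph{Scalable spaces}, Invent. Math. 229 (2022).

\bibitem{BP} M.~Bonk and P.~Poggi-Corradini, \emph{The Rickman--Picard theorem}, Ann. Acad. Sci. Fenn. Math. 44 (2019).

\bibitem{BT} R.~Bott and L.~W. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

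\bibitem{CH} S.-S. Chern, \emph{On the curvatura integra in a Riemannian manifold}, Ann. of Math. 46 (1945).

\bibitem{DP} D.~Drasin and P.~Pankka, \emph{Sharpness of Rickman's Picard theorem in all dimensions}, Acta Math. 214 (2015).

\bibitem{DU} J.~Duval, \emph{Un th\'eor\`eme de Green presque complexe}, Ann. Inst. Fourier 54 (2004).

\bibitem{ER} A.~Eremenko, \emph{Value distribution and potential theory}, Proc. ICM (Beijing, 2002), Vol. II; arXiv:math/0304332.

\bibitem{EL} A.~Eremenko and J.~L. Lewis, \emph{Uniform limits of certain $A$-harmonic functions with applications to quasiregular mappings}, Ann. Acad. Sci. Fenn. Ser. A I Math. 16 (1991).

\bibitem{ES} A.~Eremenko and M.~Sodin, \emph{The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory}, St. Petersburg Math. J. 3 (1992).

\bibitem{GR} M.~L. Green, \emph{Holomorphic maps into complex projective space omitting hyperplanes}, Trans. Amer. Math. Soc. 169 (1972).

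\bibitem{HE} S.~Heikkil\"a, \emph{Signed quasiregular curves}, arXiv:2101.09943.

\bibitem{HE2} S.~Heikkil\"a, \emph{Quasiregular curves and cohomology}, arXiv:2312.04347.

\bibitem{HPP} S.~Heikkil\"a, P.~Pankka, and E.~Prywes, \emph{Quasiregular curves of small distortion in product manifolds}, J. Geom. Anal. 33 (2023).

\bibitem{IK} T.~Ikonen, \emph{Quasiregular curves: Removability of singularities}, arXiv:2407.02334.

\bibitem{IP} T.~Ikonen and J.~Pim, \emph{A rescaling principle for quasiregular curves with applications to hyperbolicity}, arXiv:2607.09353.

\bibitem{IVV} T.~Iwaniec, G.~C. Verchota, and A.~L. Vogel, \emph{The failure of rank-one connections}, Arch. Ration. Mech. Anal. 163 (2002).

\bibitem{KO} I.~Kangasniemi and J.~Onninen, \emph{A single-point Reshetnyak's theorem}, Trans. Amer. Math. Soc. 378 (2025); arXiv:2202.06917.

\bibitem{KO2} I.~Kangasniemi and J.~Onninen, \emph{Quasiregular values and Rickman's Picard theorem}, arXiv:2303.17653.

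\bibitem{KZ} I.~Kangasniemi and Y.~Zhu, \emph{The Great Picard theorem for quasiregular values}, arXiv:2610.27976.

\bibitem{MP} F.~Manin and E.~Prywes, \emph{On elliptic and quasiregularly elliptic manifolds}, arXiv:2410.19121.

\bibitem{OP} J.~Onninen and P.~Pankka, \emph{Quasiregular curves: H\"older continuity and higher integrability}, arXiv:2006.09340.

\bibitem{PA} P.~Pankka, \emph{Quasiregular curves}, Ann. Acad. Sci. Fenn. Math. 45 (2020).

\bibitem{RI85} S.~Rickman, \emph{The analogue of Picard's theorem for quasiregular mappings in dimension three}, Acta Math. 154 (1985).

\bibitem{RI} S.~Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\bibitem{RO} J.-P. Rosay, \emph{Uniqueness in rough almost complex structures, and differential inequalities}, Ann. Inst. Fourier 60 (2010).

\end{thebibliography}

\end{document}
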